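# A short proof of the classification of the energy-critical heat flow near the ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collot, Merle and Raphaël proved that, in dimension $d\ge7$, a solution of the energy-critical heat equation starting $\dot H^1$-close to the ground state converges to a ground state, dissipates, or blows up at the ODE rate. We give a short proof, without symmetry or sign assumptions and with the sharp blow-up constant. The main observations are that $u_t$ almost has a sign when the solution leaves a neighbourhood of the ground state, and that an explicit barrier turns almost positivity of $u_t$ into the type I bound.

## 1. Introduction

Let $d\ge 7$, and put
$$p=\frac{d+2}{d-2}\in(1,2),\qquad f(u)=|u|^{p-1}u,\qquad \beta=\frac1{p-1}=\frac{d-2}4,\qquad \kappa=\beta^\beta .$$
We consider
$$u_t=\Delta u+f(u),\qquad u(0)=u_0\in\dot H^1(\mathbb R^d),\tag{1.1}$$
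with maximal existence time $T$. The ground state is the stationary solution
$$Q(x)=\Big(1+\frac{|x|^2}{d(d-2)}\Big)^{-\frac{d-2}2}.$$
We prove the following result, due to Collot, Merle and Raphaël [CMR1, Theorem 1.1].

**Theorem.** *There is $\eta>0$ such that every solution with $\|u_0-Q\|_{\dot H^1}<\eta$ follows exactly one of three regimes.*

**(S) Soliton.** *$T=\infty$, and $u(t)\to\lambda^{-\frac{d-2}2}Q(\frac{\cdot-z}{\lambda})$ in $\dot H^1$ for some $\lambda,z$ with $|\lambda-1|+|z|\le C\|u_0-Q\|_{\dot H^1}$.*

**(D) Dissipation.** *$T=\infty$, and $\|u(t)\|_{\dot H^1}+\|u(t)\|_{L^\infty}\to0$.*

**(B) ODE type I blow-up.** *$T<\infty$, and $(T-t)^\beta\|u(t)\|_{L^\infty}\to\kappa$. Moreover, if $t_n\to T$ and $|u(t_n,x_n)|/\|u(t_n)\|_{L^\infty}\to1$, then*
$$(T-t_n)^\beta\, u\big(t_n,\,x_n+y\sqrt{T-t_n}\big)\to\kappa\quad\text{locally uniformly in }y.$$

*All three regimes occur. The sets of data in this ball leading to (D) and to (B) are open in $\dot H^1$.*

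### Previous work

The proof in [CMR1] has three parts.

1. Solutions near $Q$ are controlled by modulation and by energy estimates, using coercivity in $\dot H^1$, $\dot H^2$ and $\dot H^3$.
2. Two ancient solutions $Q^\pm$ are constructed, and every exiting solution is shown to follow one of them.
3. A theorem of Matano and Merle on radial solutions [MM] shows that $Q^+$ has type I blow-up. This is transferred to nearby solutions by a stability theorem (see also [CMR2]). That theorem adapts [FMZ], and rests on the Giga–Kohn theory [GK] and the Merle–Zaag Liouville theorem [MZ].

Harada [Ha] treated $d=6$ for $H^1$ data, following the same exit analysis. Wang and Wei [WW] excluded type II blow-up for all *nonnegative* solutions when $d\ge7$, by a long bubbling analysis. Kim and Merle classified $\dot H^1$-bounded radial solutions [KM1] and certain nonradial multi-bubble solutions [KM2], referring in the latter to [CMR1] for one bubble. I know of no proof of the full theorem other than the original one.

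### What is new

The contribution of this paper is the proof. It works with $v=u_t$, which solves a linear equation.

* **Sections 4 and 5 contain the main new steps.** Near $Q$ there is only one unstable direction. Hence $\|v_+\|_{L^2}\|v_-\|_{L^2}$ grows more slowly than $\|v\|_{L^2}^2$, and one of $v_\pm$ is negligible at the exit time. If it is $v_-$, the barrier $m^{1-p}|u|^p-m$, with $m'=m^p$, gives the type I bound. The strong maximum principle then gives the constant $\kappa$. Together with a potential-well argument, this replaces parts 2 and 3 entirely.
* **Section 3 shortens part 1.** We keep the idea from [CMR1] of bounding corrected modulation parameters by the dissipated energy. A suitable parametrisation of the ground states reduces this to one identity. No rescaled time or $\dot H^3$ estimate is needed.

The proof uses only textbook tools and the two classical facts about $Q$ stated in Section 2. We neither use nor reprove the other results of [CMR1], namely the classification of ancient solutions and the stability of type I blow-up far from $Q$. Further borrowed ideas are credited where they appear.

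## 2. Preliminaries

We write $\|\cdot\|_q$ for the $L^q$ norm and
$$\|g\|=\|\nabla g\|_2$$
for the $\dot H^1$ norm. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing, extended to the $\dot H^{-1}$–$\dot H^1$ duality. We put $g_\pm=\max(\pm g,0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants depend only on $d$ unless stated otherwise.

We use the embeddings $\dot H^1\subset L^{p+1}=L^{2d/(d-2)}$ and $\dot H^2\subset L^{2d/(d-4)}$, and the Hardy–Rellich inequality $\||x|^{-2}g\|_2\lesssim\|\Delta g\|_2$. Hölder's inequality and the bound $|f'(a)-f'(b)|\le p|a-b|^{p-1}$ give
$$\begin{gathered}\|Wg\|_{\dot H^{-1}}\lesssim\|W\|_{d/2}\|g\|,\qquad \|Wg\|_2\lesssim\|W\|_{d/2}\|\Delta g\|_2,\\ \|f'(w)-f'(Q)\|_{d/2}\lesssim\|w-Q\|^{p-1}.\end{gathered}\tag{2.1}$$
The energy is $E(u)=\frac12\|u\|^2-\frac1{p+1}\|u\|_{p+1}^{p+1}$.

### Local theory

The following is standard (compare [We, BC]). We include the argument for completeness.

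**Lemma 1.** *Problem (1.1) has a unique maximal solution in $C([0,T);\dot H^1)\cap L^2_{\rm loc}([0,T);\dot H^2)$. For $t>0$ it is classical, $u$ and $v=u_t$ are bounded locally in time, and $v,\Delta u\in C((0,T);L^2)$. Moreover*
$$v_t=\Delta v+f'(u)v,\qquad D(t):=\int_0^t\|v\|_2^2=E(u_0)-E(u(t)).\tag{2.2}$$
*If $T<\infty$, then $\|u(t)\|_\infty\ge\kappa(T-t)^{-\beta}$. If $t_1<T$ and $\tilde u_0$ is close enough to $u_0$, then the solution $\tilde u$ exists beyond $t_1$, and on $(0,t_1]$*
$$\|\tilde u(t)-u(t)\|+t^\beta\|\tilde u(t)-u(t)\|_\infty\le C(u_0,t_1)\,\|\tilde u_0-u_0\|.\tag{2.3}$$

*Proof.* On any interval $(0,t_1)$, the linear energy estimate reads
$$\sup_t\|w(t)\|+\|\Delta w\|_{L^2_{t,x}}\lesssim\|w(0)\|+\|w_t-\Delta w\|_{L^2_{t,x}}.\tag{2.4}$$
The left side controls $\|w\|_{L^{2p}_{t,x}}$, because $\|w\|_{2p}^p\lesssim\|w\|^{p-1}\|\Delta w\|_2$. Put
$$\|w\|_*=\|w\|_{L^{2p}_{t,x}}+\sup_t t^\beta\|w(t)\|_\infty,\qquad \|g\|_{**}=\|g\|_{L^2_{t,x}}+\sup_t t^{\beta+1}\|g(t)\|_\infty .$$
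Then $\|\int_0^te^{(t-s)\Delta}g(s)\,ds\|_*\lesssim\|g\|_{**}$. For the sup norm, split the integral at $t/2$ and use the $L^2\to L^\infty$ bound on the first half. Since $p\beta=\beta+1$, we also have
$$\|f(w)-f(\tilde w)\|_{**}\lesssim(\|w\|_*+\|\tilde w\|_*)^{p-1}\|w-\tilde w\|_*.$$
Finally $\|e^{t\Delta}u_0\|_*\lesssim\|u_0\|$, and by density this norm tends to $0$ with $t_1$.

The contraction principle now gives existence and (2.3) for small $t_1$, and iteration gives (2.3) in general. Uniqueness follows from the same estimates with only the space-time Lebesgue norms. Linear parabolic regularity gives the stated regularity and (2.2).

Suppose $u$ were bounded near $T<\infty$. The linear equation for $\nabla u$ would keep $\|u\|$ bounded, so $f(u)\in L^2_{t,x}$ up to $T$. By (2.4), $u(t)$ would converge in $\dot H^1$ and could be continued. So $u$ is unbounded, and comparison with solutions of $m'=m^p$ gives the lower bound. ∎

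### The ground states

For small $\theta=(\theta_0,\theta_1,\dots,\theta_d)$, set $\lambda^{\frac{d-2}2}=1+\theta_0$ and $z=(\theta_1,\dots,\theta_d)$. Define
$$Q_\theta(x)=\lambda^{-\frac{d-2}2}Q\Big(\frac{x-z}\lambda\Big)=(1+\theta_0)\Big(\lambda^2+\frac{|x-z|^2}{d(d-2)}\Big)^{-\frac{d-2}2},$$
and put $Z_j^\theta=\partial_{\theta_j}Q_\theta$ and $Z_j=Z_j^0$.

In these coordinates the prefactor $1+\theta_0$ is affine. Every term of a second $\theta$-derivative therefore differentiates the last factor, and gains decay:
$$|Z_j^\theta|\lesssim Q_\theta\lesssim\langle x\rangle^{2-d}\in L^{\frac{2d}{d+2}}\cap L^2,\qquad |\partial_{\theta_k}Z_j^\theta|\lesssim\langle x\rangle^{1-d}\in L^{\frac{2d}{d+4}}.\tag{2.5}$$
Both memberships hold exactly when $d>6$.

Let $H=-\Delta-f'(Q)$. We use two classical facts.

**(Q1)** The sharp Sobolev inequality [Au, Ta] states that $\|Q\|_{p+1}^{p-1}\|g\|_{p+1}^2\le\|g\|^2$, with equality for $g=Q$.

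**(Q2)** The kernel of $H$ in $\dot H^1$ is spanned by $Z_0,\dots,Z_d$, and $H$ has Morse index one [BE]. Thus the negative spectrum of $H$ is one simple eigenvalue $-e_0$, with a positive, exponentially decaying eigenfunction $Y$. We normalise $\|Y\|_2=1$, so that
$$\langle Hg,g\rangle\ge-e_0\langle g,Y\rangle^2\qquad(g\in\dot H^1).\tag{2.6}$$

**Lemma 2.** *If $g\in\dot H^1\cap\dot H^2$ and $\langle g,\Delta Z_j\rangle=0$ for all $j$, then*
$$\|g\|^2\lesssim\langle Hg,g\rangle+2e_0\langle g,Y\rangle^2,\qquad\|\Delta g\|_2\lesssim\|Hg\|_2 .$$

*Proof.* By (2.1) and Rellich's theorem, multiplication by $f'(Q)$ is compact from $\dot H^1$ to $\dot H^{-1}$ and from $\dot H^2$ to $L^2$.

The form $\langle Hg,g\rangle+2e_0\langle g,Y\rangle^2$ is therefore represented on $\dot H^1$ by the identity plus a compact operator. By (2.6) it is at least $e_0\langle g,Y\rangle^2$. So it is nonnegative, and an element of its kernel satisfies $\langle g,Y\rangle=0$ and then $Hg=0$. Hence the form is coercive on the $\dot H^1$-orthogonal complement of the $Z_j$. This is the first bound.

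Likewise $H:\dot H^2\to L^2$ is Fredholm. If $g\in\dot H^2$ and $Hg=0$, then $-\Delta g=f'(Q)g\in L^{2d/(d+2)}$, because $f'(Q)\in L^{d/3}$. Hence $g\in\dot H^1$, and $g$ is a combination of the $Z_j$. Since $\Delta Z_j\in L^{2d/(d+4)}$, the conditions $\langle g,\Delta Z_j\rangle=0$ define a closed subspace of $\dot H^2$. On this subspace $H$ is injective, and therefore bounded below. ∎

## 3. One scalar controls the solution near $Q$

We first fix a small $\alpha>0$, and then let $\eta>0$ be any number that is sufficiently small in terms of $\alpha$. Put $\sigma=\alpha^{p-1}$. For $\|u_0-Q\|<\eta$, define
$$\tau=\sup\{t<T:\ \|u(s)-Q\|<\alpha\text{ for all }s\le t\},\qquad b(t)=\langle v,Y\rangle=\langle\Delta u+f(u),Y\rangle .$$
Apply (2.3) around the stationary solution $Q$, with $t_1=2$. It shows that $\tau>1$ and $\|u(1)-Q\|\lesssim\eta$. It also shows that either $\tau=T=\infty$, or
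$$\tau+1<T,\qquad\|u(\tau)-Q\|=\alpha,\qquad\|u(t)-Q\|_\infty\le C_0\alpha\quad(1\le t\le\tau+1).\tag{3.1}$$

In this section and the next, all times satisfy $0<t\le\tau$. By (2.1),
$$|b|\lesssim\|v\|_{\dot H^{-1}}\lesssim\|u-Q\|\le\alpha.\tag{3.2}$$
The next proposition is a converse. As in [NS], the energy is used to bound the other directions by the unstable one.

**Proposition 3.** *We have*
$$D(t)^{1/2}+\|u(t)-Q\|\lesssim\eta+|b(t)|.\tag{3.3}$$
*If $\tau=\infty$, then $u(t)$ converges in $\dot H^1$ to some $Q_{\theta_\infty}$.*

*Proof.* **Decomposition.** The map $\theta\mapsto(\langle Q_\theta,\Delta Z_j\rangle)_j$ has the invertible derivative $(-\langle\nabla Z_k,\nabla Z_j\rangle)_{j,k}$ at $0$. By the inverse function theorem, we can write $u=Q_\theta+\varepsilon$ with $\langle\varepsilon,\Delta Z_j\rangle=0$ for all $j$, where $\theta$ is a smooth function of the numbers $\langle u,\Delta Z_j\rangle$. In particular,
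$$|\theta|+\|\varepsilon\|\approx\|u-Q\|,\qquad|\theta'|\lesssim\|v\|_2.\tag{3.4}$$

**The remainder.** Since $Q_\theta$ is stationary,
$$v=-H\varepsilon+W\varepsilon,\qquad W=\int_0^1\big(f'(Q_\theta+s\varepsilon)-f'(Q)\big)\,ds,\qquad\|W\|_{d/2}\lesssim\sigma .$$
Lemma 2 and (2.1) give
$$\|\Delta\varepsilon\|_2\lesssim\|v\|_2,\qquad b=e_0\langle\varepsilon,Y\rangle+O(\sigma\|\varepsilon\|).\tag{3.5}$$
Taylor's formula at the critical point $Q_\theta$ gives
$$E(u)-E(Q)=\tfrac12\langle H\varepsilon,\varepsilon\rangle+O(\sigma\|\varepsilon\|^2).$$
In particular $E(u_0)-E(Q)=O(\eta^2)$, so the left side equals $O(\eta^2)-D$. Lemma 2 and (3.5) now yield
$$\|\varepsilon\|^2+D\lesssim\eta^2+b^2.\tag{3.6}$$

**The parameters.** By parity about $z$, the matrix $\langle Z_j^\theta,Z_k^\theta\rangle$ is diagonal. Its entry for $j=0$ depends only on $\theta_0$, and the other diagonal entries equal $\|Q\|^2/d$. So there are functions $G_j$ with $G_j(0)=0$ and $G_j'(\theta_j)=\|Z_j^\theta\|_2^2\approx1$. Define
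$$\Phi_j=G_j(\theta_j)+\langle\varepsilon,Z_j^\theta\rangle .$$
By (2.5), $\Phi_j=G_j(\theta_j)+O(\|\varepsilon\|)$. Since $\varepsilon_t=v-\sum_k\theta_k'Z_k^\theta$,
$$\Phi_j'=\langle v,Z_j^\theta\rangle+\sum_k\theta_k'\,\langle\varepsilon,\partial_{\theta_k}Z_j^\theta\rangle .$$
By (2.5), the sum is $O(|\theta'|\,\|\Delta\varepsilon\|_2)$.

For the first term, note that $|f(1+s)-1-ps|\lesssim s^2$ for all real $s$, because $p<2$. Hence, pointwise,
$$v=(\Delta+f'(Q_\theta))\varepsilon+O(Q_\theta^{p-2}\varepsilon^2).$$
Since $(\Delta+f'(Q_\theta))Z_j^\theta=0$ and $Q_\theta^{p-1}\lesssim\langle x\rangle^{-4}$, we get
$$|\langle v,Z_j^\theta\rangle|\lesssim\int\langle x\rangle^{-4}\varepsilon^2\lesssim\|\Delta\varepsilon\|_2^2 .$$
With (3.4) and (3.5), this proves
$$|\Phi'|\lesssim\|v\|_2^2.\tag{3.7}$$
Integration gives $|\theta|\lesssim\eta+D+\|\varepsilon\|$. Together with (3.6) and (3.4), this proves (3.3).

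**Convergence.** Let $\tau=\infty$. Then $D(\infty)<\infty$ by (3.2) and (3.3). By (3.4) and (3.5), $\|\varepsilon_t-\Delta\varepsilon\|_2\lesssim\|v\|_2$. So (2.4) gives
$$\|\varepsilon(t)\|\le\|e^{(t-s)\Delta}\varepsilon(s)\|+C\big(D(\infty)-D(s)\big)^{1/2}\qquad(t>s).$$
Letting $t\to\infty$ and then $s\to\infty$ shows that $\|\varepsilon(t)\|\to0$. By (3.7), $\Phi$ converges, and hence so does $\theta$. ∎

## 4. At the exit time, $u_t$ almost has a sign

**Proposition 4.**

(a) *If $|b(t_0)|\ge\eta$ at some time $1\le t_0\le\tau$, then $\tau<\infty$ and $b$ has constant sign on $[t_0,\tau]$.*

(b) *If $\tau<\infty$, then $|b(\tau)|\approx\|v(\tau)\|_2\approx D(\tau)^{1/2}\approx\alpha$, and*
$$\|v_\mp(\tau)\|_2\lesssim\eta^{1/2}/\alpha\qquad\text{when }\pm b(\tau)>0.\tag{4.1}$$

The proof plays $v_+$ against $v_-$, in the spirit of Courant's nodal domain theorem and of the product formula in [ACF].

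*Proof.* **The two parts of $v$.** Let $g\in H^1$. By (2.1), (2.6) and $Q\le1$, we have, with $s=C\sigma<1$,
$$\begin{aligned}\int\big(|\nabla g|^2-f'(u)g^2\big)&\ge\langle Hg,g\rangle-s\|g\|^2\\&=(1-s)\langle Hg,g\rangle-s\int f'(Q)g^2\\&\ge-e_0\langle g,Y\rangle^2-\tfrac{e_0}{10}\|g\|_2^2 .\end{aligned}$$
Put $A_\pm=\|v_\pm\|_2^2$. Testing the equation for $v$ against $\pm v_\pm$ gives
$$A_\pm'\le2e_0\langle v_\pm,Y\rangle^2+\tfrac{e_0}5A_\pm.\tag{4.2}$$
By Cauchy–Schwarz, $\langle v_\pm,Y\rangle^2\le A_\pm\int_{\{\pm v>0\}}Y^2$. These two integrals add up to at most $1$. Therefore
$$(A_+A_-)'\le\tfrac{12}5e_0\,A_+A_-.\tag{4.3}$$

**Growth of $b$.** Adding the two inequalities (4.2) gives $(\|v\|_2^2)'\le3e_0\|v\|_2^2$. So for $t\ge1$, by (3.3),
$$b(t)^2\le\|v(t)\|_2^2\lesssim\int_{t-1}^t\|v\|_2^2\le D(t)\lesssim\eta^2+b(t)^2.\tag{4.4}$$
The equation for $v$ also gives $b'=e_0b+\langle v,(f'(u)-f'(Q))Y\rangle$. By (2.1) and (4.4), the last term is $O(\sigma(\eta+|b|))$. Thus, for $t\ge1$,
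$$|b|'\ge\tfrac45e_0|b|\qquad\text{whenever }|b|\ge\eta.\tag{4.5}$$
Since $|b|\lesssim\alpha$, this proves (a).

**Comparing the rates.** Let $\tau<\infty$. Then $|b(\tau)|\approx\alpha$ by (3.1)–(3.3), and (4.4) gives the first claim of (b).

Let $t_0$ be the first time in $[1,\tau]$ at which $|b|\ge\eta$. Since $|b(1)|\lesssim\eta$, we have $|b(t_0)|\approx\eta$. Hence $A_\pm(t_0)\lesssim\eta^2$ by (4.4). By (4.5), $e^{\frac45e_0(\tau-t_0)}\lesssim\eta^{-1}$. So (4.3) gives
$$A_+(\tau)A_-(\tau)\lesssim\eta^4\,e^{\frac{12}5e_0(\tau-t_0)}\lesssim\eta .$$
If $\pm b(\tau)>0$, then $\|v_\pm(\tau)\|_2\ge\langle v_\pm(\tau),Y\rangle\ge|b(\tau)|\gtrsim\alpha$. This proves (4.1). ∎

## 5. Exit with $b(\tau)>0$: blow-up

Friedman and McLeod [FM] obtained the type I bound for increasing solutions by comparing $u_t$ with a multiple of $u^p$. The following variant allows $u_t$ to be negative where $|u|$ is small, and allows $u$ to change sign.

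**Lemma 5.** *Let $0<t_1<T$, and let $m(t)>0$ solve $m'=m^p$ on $[t_1,T)$. Put*
$$B=m^{1-p}|u|^p-m .$$
*If $u_t\ge\nu B$ at time $t_1$ for some constant $\nu>0$, then $u_t\ge\nu B$ on $[t_1,T)\times\mathbb R^d$.*

*Proof.* Let $\mathcal L=\partial_t-\Delta-p|u|^{p-1}$, so that $\mathcal Lu_t=0$. By convexity of $|\cdot|^p$, we have $(\partial_t-\Delta)|u|^p\le p|u|^{2p-1}$ in distributions. That is, $\mathcal L|u|^p\le0$. Since $(m^{1-p})'=-(p-1)$, Young's inequality gives
$$\mathcal LB\le-(p-1)|u|^p-m^p+p|u|^{p-1}m\le0 .$$
On compact time intervals, $u_t-\nu B$ and the potential are bounded, so the maximum principle applies. ∎

**Proposition 6.** *Suppose $\tau<\infty$ and $b(\tau)>0$. Then $T<\infty$, and there are $c_1,C_1>0$, depending on $\alpha$, such that*
$$u\ge-1,\qquad u_t\ge c_1|u|^p-C_1\qquad\text{on }[\tau+1,T)\times\mathbb R^d.\tag{5.1}$$

*Proof.* Let $\delta=C_0\alpha$, with $C_0$ from (3.1). Let $m$ solve $m'=m^p$ with $m(\tau)=3\delta$. Then $3\delta\le m\le6\delta\le1$ on $[\tau,\tau+L]$, where $L=c\,\alpha^{1-p}$. By (3.1) and comparison, $u\ge-m$ on $I=[\tau,\min(T,\tau+L))$.

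**Step 1: $T<\tau+L$.** We use Kaplan's eigenfunction method [Ka]. The function $a=\langle u-Q,Y\rangle$ satisfies
$$a'=b=e_0a+\langle N,Y\rangle,\qquad N=f(u)-f(Q)-f'(Q)(u-Q).$$
At time $\tau$ we have $|N|\lesssim|u-Q|^p\lesssim\alpha^p$, so $a(\tau)\gtrsim\alpha$.

Since $f(u)=|u|^p-2u_-^p$, convexity gives $N\ge-2u_-^p\ge-C\alpha^p$ on $I$. Hence $a'\ge e_0a-C\alpha^p$, and
$$a(t)\gtrsim\alpha\, e^{e_0(t-\tau)}\qquad\text{on }I.$$
Since $u\ge-1$ on $I$, we also have $N\ge\frac12|u-Q|^p-C$. Jensen's inequality then gives
$$a'\ge ca^p-C\qquad\text{on }I.$$
By the first bound, $a$ reaches the region $ca^p\ge2C$ within time $O(\log(1/\alpha))$. By the second, it can then remain finite only for a further time $O(1)$. So $|I|\lesssim\log(1/\alpha)$. For small $\alpha$ this gives $|I|<L$, that is, $T<\tau+L$.

**Step 2: the barrier applies at time $\tau+1$.** Choose $R=R(\alpha)$ so that $Q\le\delta$ for $|x|>R$. There $|u(\tau+1)|\le2\delta\le\frac23m$, so $B\le-m/3\le-\delta$. Everywhere, $|u(\tau+1)|\le2$. So for some $M=M(\alpha)>0$,
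$$B(\tau+1)\le M\ \text{ for }|x|\le R,\qquad B(\tau+1)\le-\delta\ \text{ for }|x|>R.\tag{5.2}$$

By Proposition 4, $\langle v_+(\tau),Y\rangle\gtrsim\alpha$ and $\|v_+(\tau)\|_2\lesssim\alpha$. Choose a radius $\rho$, depending only on $d$, outside which $Y$ has sufficiently small $L^2$ norm. Then $\int_{|x|\le\rho}v_+(\tau)\gtrsim\alpha$. Positivity of the heat kernel gives $e^\Delta v_+(\tau)\ge\mu$ on $\{|x|\le R\}$, where $\mu=\mu(\alpha)>0$ is independent of $\eta$.

On $[\tau,\tau+1]$ we have $0\le f'(u)\le C$. Evolve $v_+(\tau)$ and $v_-(\tau)$ separately by the linear equation in (2.2). By (4.1), we obtain
$$v(\tau+1)\ge e^\Delta v_+(\tau)-Ce^\Delta v_-(\tau)\ge\mu\,\mathbf 1_{\{|x|\le R\}}-C\eta^{1/2}/\alpha.\tag{5.3}$$
Put $\nu=\mu/(2M)$, and take $\eta$ so small that $C\eta^{1/2}/\alpha\le\min(\mu/2,\nu\delta)$. Then (5.2) and (5.3) give $v\ge\nu B$ at time $\tau+1$.

By Step 1, $3\delta\le m\le6\delta$ on $[\tau,T)$. Lemma 5 therefore gives (5.1). ∎

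It remains to derive the exact rate from (5.1). We minimise a scale-invariant ratio over all blow-up limits, a device used by White [Wh] for mean convex mean curvature flow. For related rigidity results for (1.1), see [CH, WWW].

**Lemma 7.** *If $T<\infty$ and (5.1) holds, then $u$ is in regime (B).*

*Proof.* Here constants may depend on $u$. Once $u(t,x)$ exceeds $(2C_1/c_1)^{1/p}$, the function $u(\cdot,x)$ increases and satisfies $u_t\ge\frac{c_1}2u^p$ until time $T$. Integrating over $(t,T)$ gives the type I bound
$$\|u(t)\|_\infty\le C(T-t)^{-\beta}.$$

Consider the rescaled solutions $r^\beta u(T+rt,\,y+\sqrt r\,x)$, where $t<0$. By the type I bound and interior Schauder estimates, every sequence with $r_n\to0$ and $y_n\in\mathbb R^d$ has a subsequence converging in $C^{1,2}_{\rm loc}((-\infty,0)\times\mathbb R^d)$. The set $\mathcal A$ of all such limits is compact. It is invariant under rescaling and under spatial translation. Every $U\in\mathcal A$ solves the equation and satisfies
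$$0\le U\le C(-t)^{-\beta},\qquad U_t\ge c_1U^p .$$
By the strong maximum principle and uniqueness, $U$ is either identically zero, or positive and smooth.

The compact set $\{U\in\mathcal A:\ U(-1,0)\ge\kappa/2\}$ is nonempty, by the lower bound in Lemma 1. Let $c_*\ge c_1$ be the minimum of $(U_t/U^p)(-1,0)$ on this set. For positive $U\in\mathcal A$, put $J=U_t-c_*U^p$. Then
$$(\partial_t-\Delta-pU^{p-1})J=c_*\,p(p-1)U^{p-2}|\nabla U|^2\ge0.\tag{5.4}$$

We claim that $J\ge0$. By invariance of $\mathcal A$, this holds wherever $U\ge\frac\kappa2(-t)^{-\beta}$. Elsewhere $pU^{p-1}\le q/(-t)$, where $q=2^{1-p}p\beta<p\beta$. So by (5.4), $(-t)^qJ_-$ is a subsolution of the heat equation. It is bounded by $C(-t)^{q-p\beta}$, which tends to $0$ as $t\to-\infty$. The maximum principle gives $J_-=0$, as claimed.

For the minimising $U$ we have $J(-1,0)=0$. The strong maximum principle gives $J=0$ for $t\le-1$. By (5.4), $\nabla U=0$ there, so $U_t=U^p$ and $c_*=1$.

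Thus every $U\in\mathcal A$ satisfies $U_t\ge U^p$. Integrating over $(t,0)$ gives
$$U\le\kappa(-t)^{-\beta}.\tag{5.5}$$

Finally, take any $t_n\to T$ and any $x_n$ with $|u(t_n,x_n)|/\|u(t_n)\|_\infty\to1$. Rescale with $r_n=T-t_n$ and $y_n=x_n$. Along any convergent subsequence, the limit satisfies
$$U(-1,0)=\lim\,(T-t_n)^\beta\|u(t_n)\|_\infty\ge\kappa .$$
The right side of (5.5) is itself a solution. So (5.5) and the strong maximum principle give $U(-1,\cdot)\equiv\kappa$. This proves both assertions in (B). ∎

## 6. Exit with $b(\tau)<0$: dissipation

Let $K(u)=\|u\|^2-\|u\|_{p+1}^{p+1}$. Then $K(u)=-\langle v,u\rangle$ along the flow, and
$$E(u)=\tfrac12K(u)+\tfrac1d\|u\|_{p+1}^{p+1},\qquad E(Q)=\tfrac1d\|Q\|_{p+1}^{p+1}.\tag{6.1}$$
By (Q1) and Hölder's inequality,
$$\int|u|^{p-1}g^2\le\Big(\frac{\|u\|_{p+1}}{\|Q\|_{p+1}}\Big)^{p-1}\|g\|^2.\tag{6.2}$$
The next lemma is a potential-well statement in the sense of [PS]. Results of this kind are known for (1.1); see [GR, INP]. We give a direct proof.

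**Lemma 8.** *If $E(u(t_1))<E(Q)$ and $K(u(t_1))\ge0$ at some time $t_1$, then $u$ is in regime (D).*

*Proof.* Here constants may depend on $u$. Let $t\ge t_1$. If $K(u(t))\ge0$, then (6.1) gives
$$\|u(t)\|_{p+1}^{p+1}\le dE(u(t_1))<\|Q\|_{p+1}^{p+1}.$$
Conversely, $\|u\|_{p+1}\le\|Q\|_{p+1}$ implies $K(u)\ge0$, by (6.2). By continuity, the displayed bound holds on $[t_1,T)$. So there is $\gamma>0$ such that, on this interval,
$$\|g\|^2-\int|u|^{p-1}g^2\ge\gamma\|g\|^2\qquad(g\in\dot H^1).\tag{6.3}$$
In particular $2E(u)\ge K(u)\ge\gamma\|u\|^2$. Thus $u$ is bounded in $\dot H^1$, and $\int_{t_1}^T\|v\|_2^2<\infty$.

Suppose $T<\infty$. Put $u_*=u(t_1)+\int_{t_1}^Tv$ and $g(t)=u(t)-u_*$. Then $\|g(t)\|_2\le C\sqrt{T-t}$. Hence $u_*\in\dot H^1$, and $g(t)\rightharpoonup0$ in $\dot H^1$. Since $\|v\|_2^2$ is integrable, there are $t_n\to T$ with $\sqrt{T-t_n}\,\|v(t_n)\|_2\to0$. At these times,
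$$o(1)=-\langle v,g\rangle=\|g\|^2-\int|u|^{p-1}g^2+\langle\nabla u_*,\nabla g\rangle-\langle|u|^{p-1}g,u_*\rangle .$$
The third term on the right tends to $0$ by weak convergence. So does the fourth: $|u|^{p-1}g$ is bounded in $L^{(p+1)/p}$ and tends to $0$ in $L^{2d/(d+4)}$, so it tends to $0$ weakly in $L^{(p+1)/p}$. By (6.3), $u(t_n)\to u_*$ in $\dot H^1$. Lemma 1, applied at the datum $u_*$, then continues $u$ beyond $T$. This contradiction shows that $T=\infty$.

Now choose $t_n\to\infty$ with $\sqrt{t_n}\,\|v(t_n)\|_2\to0$. Since $\|u(t)-u(t_1)\|_2\le C\sqrt t$,
$$K(u(t_n))=-\langle v(t_n),u(t_1)\rangle+o(1).$$
The right side tends to $0$, because $v(t_n)$ is bounded in $\dot H^{-1}$ and tends to $0$ in $L^2$. Hence $\|u(t_n)\|\to0$. By monotonicity $E(u(t))\to0$, and so $\|u(t)\|\to0$. Finally, (2.3) around the zero solution gives $\|u(t+1)\|_\infty\lesssim\|u(t)\|\to0$. ∎

**Proposition 9.** *If $\tau<\infty$ and $b(\tau)<0$, then $u$ is in regime (D).*

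*Proof.* By Proposition 4,
$$E(u(\tau))=E(u_0)-D(\tau)\le E(Q)+C\eta^2-c\alpha^2<E(Q).$$
Since $Y\lesssim Q$, we have $\langle v_-(\tau),Q\rangle\gtrsim|b(\tau)|\gtrsim\alpha$. By (4.1) and (3.2), at time $\tau$,
$$K(u)=\langle v_-,Q\rangle-\langle v_+,Q\rangle-\langle v,u-Q\rangle\ge c\alpha-C\eta^{1/2}/\alpha-C\alpha^2>0 .$$
So Lemma 8 applies. ∎

## 7. Proof of the theorem

**Trichotomy.** The three regimes are mutually exclusive. If $\tau<\infty$, then $b(\tau)\ne0$ by Proposition 4. When $b(\tau)>0$, Proposition 6 and Lemma 7 give (B). When $b(\tau)<0$, Proposition 9 gives (D).

If $\tau=\infty$, then $u(t)\to Q_{\theta_\infty}$ by Proposition 3. By Proposition 4(a), $|b|<\eta$ on $[1,\infty)$. So (3.3) and (3.4) give $|\theta_\infty|\lesssim\eta$. Since $\tau$ does not depend on $\eta$, we may let $\eta$ decrease to $\|u_0-Q\|$ in this bound. This gives (S).

**Openness.** Suppose $u$ is in regime (B) or (D). Then $\tau<\infty$ and $|b(\tau)|\approx\alpha$. So there is $t_0\in(1,\tau)$ such that
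$$\max_{[0,t_0]}\|u-Q\|<\alpha,\qquad\pm b(t_0)>\eta,$$
where $\pm$ is the sign of $b(\tau)$. By (2.3), these strict inequalities persist for nearby data. By Proposition 4(a), the nearby solutions exit with the same sign of $b$. They are therefore in the same regime.

**Examples.** The datum $Q$ gives (S). For small $s>0$, we have $E((1\pm s)Q)<E(Q)$. Since $K((1-s)Q)>0$, the datum $(1-s)Q$ gives (D) by Lemma 8.

For the datum $(1+s)Q$, the energy bound excludes (S). By (6.1) and (6.2), $E\ge E(Q)$ on the sphere $\|w\|_{p+1}=\|Q\|_{p+1}$. The solution starts outside this sphere and cannot cross it, which excludes (D). So it is in regime (B). ∎
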